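# Upper tails of local times of additive random walks and Lévy processes: all $L^q$ norms and all dimensions, without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Chen proved moderate deviations for the local time of $X_1(t_1)+\dots+X_p(t_p)$, at a fixed site and in $L^2$, when the $X_j$ are symmetric and identically distributed and $d<\alpha p$. We remove symmetry and identical distribution, and we treat every $L^q$ norm, including the supremum. For $q<\infty$ we also remove the restriction $d<\alpha p$. The rate undergoes a transition at $d=\alpha pq/(q-1)$, and we find the exact constant below, at and above this dimension.

## 1. Introduction

### Setting

Let $X_1,\dots,X_p$ be independent processes started at $0$, possibly with different laws, all of one of the following types:

* **(a)** random walks on $\mathbb G=\mathbb Z^d$, with $Ee^{i\omega\cdot X_j(1)}=1-\psi_j(\omega)$;
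* **(b)** Lévy processes on $\mathbb G=\mathbb Z^d$, with $Ee^{i\omega\cdot X_j(t)}=e^{-t\psi_j(\omega)}$;
* **(c)** Lévy processes on $\mathbb G=\mathbb R^d$ whose exponents satisfy $\int(1+\Re\psi_j)^{-p}d\omega<\infty$.

In (a) and (b), the steps of each $X_j$ are assumed to generate the group $\mathbb Z^d$. In (a), a time integral from $s$ to $t$ means the sum over the integers in $[s,t)$. We assume throughout:

**(H)** $X_j(t)/a(t)\Rightarrow Y_j(1)$, where $Y_j$ is a strictly $\alpha$-stable Lévy process with an everywhere positive density.

Positivity is automatic if $Y_j$ is nondegenerate and either is symmetric or has $\alpha>1$ [17]. The function $a$ is regularly varying with index $1/\alpha$, and we take it continuous and increasing. Put
$$\ell_j[s,t)=\int_s^t\delta_{X_j(v)}\,dv,\qquad L_n=\ell_1[0,n)*\cdots*\ell_p[0,n).$$
We identify a measure on $\mathbb G$ with its density, and give it infinite $L^q$ norm if it has none. Thus $L_n$ is the local time of the additive process. In (c), $L_n(0)$ is the $L^2(P)$ limit of its mollified values.

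### Previous results

For $p\ge2$, the best result I know for general walks and Lévy processes is Chen's [8, Theorems 1.1 and 1.2]. It gives the moderate deviations of $L_n(0)$ and $\|L_n\|_2$ for symmetric, identically distributed $X_j$ with $d<\alpha p$. For exactly stable symmetric processes, Chen treated $\|L_n\|_2$ in [6], and $L_n(0)$ and $\|L_n\|_\infty$ in [7]. Bass, Chen and Rosen [2] treated Riesz potentials.

Much more is known for $p=1$; see [1, 9, 10], and [15] for recent results on conditioned Brownian paths. General $q<\infty$ and $d$ were treated by Castell [4], Laurent [13], and Castell, Laurent and Mélot [5]. These three papers use an isomorphism theorem, so they need symmetric continuous-time walks. They also need pointwise bounds on the jump law or the heat kernel.

### New results

Write $s'$ for the exponent conjugate to $s$. The Donsker–Varadhan functional of a Lévy process with generator $\mathcal A$ is defined on probability measures by
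$$\mu\mapsto\sup_\varphi\int-\frac{\mathcal A\varphi}{\varphi}\,d\mu .$$
Here $\varphi$ is bounded, $\inf\varphi>0$, and on $\mathbb R^d$ it is smooth with bounded derivatives. For a random walk with transition operator $\mathcal P$, the integrand is $\log(\varphi/\mathcal P\varphi)$. Let $I_j$ be the functional of $Y_j$ and, in (a) and (b), let $J_j$ be that of $X_j$. Put
$$g(n)=1+\int_1^nt^{p-1}a(t)^{-d}\,dt .$$

**Theorem 1.** *Let $1<q\le\infty$ and $d<\alpha pq'$. Then*
$$\kappa_q:=\inf\Big\{\sum_jI_j(\mu_j):\ \|\mu_1*\cdots*\mu_p\|_{L^q(\mathbb R^d)}\ge1\Big\}\in(0,\infty).$$
*Suppose that $b=b_n\to\infty$, $n/b\to\infty$ and*
$$n^pa(n/b)^{-d}/g(n)\to\infty.\tag{1.1}$$
*Then for every $\lambda>0$,*
$$\lim_{n\to\infty}\frac1b\log P\big(\|L_n\|_q\ge\lambda n^pa(n/b)^{-d/q'}\big)=-\kappa_q\lambda^{\alpha q'/d}.\tag{1.2}$$
*If $d<\alpha p$, then also*
$$\lim_{n\to\infty}\frac1b\log P\big(L_n(0)\ge\lambda n^pa(n/b)^{-d}\big)=-\kappa_\infty\lambda^{\alpha/d}.\tag{1.3}$$
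*For (1.2) with $q=\infty$ in case (c), and only there, we assume in addition that $\int|\omega|^{\epsilon}(1+\Re\psi_j)^{-p}d\omega<\infty$ for some $\epsilon>0$.*

**Theorem 2.** *Consider case (a) or (b). Let $1<q<\infty$ and $\inf_{t\ge1}a(t)^dt^{-pq'}>0$. Then*
$$\gamma:=\sup_{\mu_1,\dots,\mu_p}\frac{\|\mu_1*\cdots*\mu_p\|_{\ell^q(\mathbb Z^d)}}{J_1(\mu_1)\cdots J_p(\mu_p)}\in(0,\infty),$$
*and whenever $n^{1/q}\ll b\ll n$,*
$$\lim_{n\to\infty}\frac1b\log P\big(\|L_n\|_q\ge b^p\big)=-p\,\gamma^{-1/p}.$$

The hypothesis of Theorem 2 holds if $d>\alpha pq'$. It also holds if $d=\alpha pq'$ and $a(t)\ge ct^{1/\alpha}$.

**Corollary 3.** *In the setting of (1.2), if $d<\alpha p$, then almost surely*
$$\limsup_{n\to\infty}\ n^{-p}a(n/\log\log n)^{d/q'}\|L_n\|_q=\kappa_q^{-d/(\alpha q')}.$$

These results compare with earlier work as follows.

* If $d<\alpha p$, then (1.1) is automatic. So Theorem 1 contains both main theorems of [8], with the constants in a different variational form. It adds nonsymmetric laws, unequal laws and all $q\neq2$.
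* For $p\ge2$ I know of no earlier result on $\|L_n\|_q$ with $d\ge\alpha p$. For the self-intersections ($q=2$) of additive simple random walk, [8] covers $d<2p$. Theorem 1 covers $d<4p$, and Theorem 2 covers $d\ge4p$.
* If $d>\alpha p$, both theorems apply to all levels $u$ with $n^{p/q}\ll u\ll n^p$. This range is optimal, since $n^{p/q}\le\|L_n\|_q\le n^p$ always holds in case (a).
* For $p=1$, the symmetry and pointwise hypotheses of [4, 5, 13] are removed. Laurent [13] asked whether his pointwise hypothesis could be dropped.

We do not treat deviations at the scale of the mean, the case $q=\infty$ with $d\ge\alpha p$, or the case $d=\alpha pq'$ with $\liminf a(t)t^{-1/\alpha}=0$.

The new step is Proposition 6. We condition on the deviation and cut each path whenever the density martingale changes by a small factor. Martingale inequalities then replace the occupation measures by conditional means, which obey linear entropy constraints. No spatial compactification of the nonlinear problem is needed. The Fourier moment formulas and exponential times are borrowed from [7, 8], and the use of Varopoulos's theorem from [13].

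## 2. Preliminaries

Put $T=n/b\ge1$ and $R=a(T)$, and define $r$ by $r'=pq'$. Young's inequality gives
$$\|f_1*\cdots*f_p\|_q\le\prod_j\|f_j\|_r.\tag{2.1}$$
We write $|\sigma|$ for total variation. The classes $C_0^+$ and $C_c^+$ consist of the nonnegative continuous functions that vanish at infinity, respectively have compact support. Haar measure on the dual group is normalized for Fourier inversion, and $|\omega|$ is the distance to $0$.

Let $P^j_t$ be the law of $X_j(t)$, and set
$$G_j=\int_0^\infty e^{-t/T}P_t^j\,dt,\qquad U_j=\int_0^T|\hat P_t^j|\,dt,\qquad m(t)=\max_j\int\big(|\hat P^j_t|+e^{-t\Re\psi_j}\big)d\omega .$$
For $s\geq 1$ we have $\|\hat P_t^j\|_s\le m(t)^{1/s}$ and $\|P^j_t\|_s\le m(t)^{1/s'}$.

### Fourier estimates

For each $\alpha_0<\alpha$ there are $c,c_0>0$ such that, for $t\ge1$,
$$t\Re\psi_j(\omega)\ge c|a(t)\omega|^{\alpha_0}\quad(1/a(t)\le|\omega|\le c_0),\qquad \Re\psi_j(\omega)\ge c\quad(|\omega|\ge c_0).\tag{2.2}$$
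For the first bound, write $|\omega|=1/a(s)$, and use the locally uniform convergence of characteristic functions in (H) and Potter's bounds. In case (a) this proves the same bound for $1-|\hat P^j_1|\le\Re\psi_j$. The second bound holds because $\Re\psi_j$ vanishes only at $0$ and, in (c), tends to infinity by the Riemann–Lebesgue lemma. Direct computation also gives
$$|\hat G_j|\le C/(T^{-1}+\Re\psi_j).\tag{2.3}$$

**Lemma 4.**

1. *$m(t)\le Ca(t)^{-d}$ for $t\ge1$. For $t\le1$, $m(t)\le2$ in (a) and (b), and $m(t)\le Ct^{-p}$ in (c).*
2. *$\|U_j\|_p^p\le Cg(T)$.*
3. *If $q<\infty$ and $d<\alpha r'$, then $\|G_j\|_r\le\int_0^\infty e^{-t/T}m(t)^{1/r'}dt\le CTR^{-d/r'}$, and*
$$\lim_{\eta\to0}\limsup_{T\to\infty}\sup_{|y|\le\eta R}\frac{\|G_j(\cdot+y)-G_j\|_r}{TR^{-d/r'}}=0 .$$

*Proof.* Part 1 follows from (2.2) and the integrability assumption in (c). In (a) one also uses that $\{|\hat P_1^j|=1\}$ is a finite group, under whose translations $|\hat P_1^j|$ is invariant.

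For part 2, write $U_j^p$ as a $p$-fold integral and keep only the factor with the largest time. This gives $U_j^p\le C\int_0^Tt^{p-1}|\hat P_t^j|dt$, with $1+t$ in place of $t$ in (a). The times $t<1$ contribute at most $C(1+\Re\psi_j)^{-p}$. Integrate in $\omega$ and use part 1.

The first assertion of part 3 follows from part 1 and Karamata's theorem, since $t^{-p/r'}=t^{-1/q'}$ is integrable at $0$. For the second, let $s=\lceil\delta T\rceil$ and $G'=e^{-s/T}P^j_s*G_j$. For large $T$,
$$\|G_j-G'\|_r\le C\delta^{1-d/(\alpha r')}TR^{-d/r'}.$$
For $|y|\le\eta R$, (2.2) and (2.3) give $|1-e^{i\omega\cdot y}||\hat G_j|\le C(\eta^{\alpha/2}T+1)$. Hence $G'(\cdot+y)-G'$ has supremum at most $C_\delta(\eta^{\alpha/2}T+1)R^{-d}$. Its $L^1$ norm is at most $4T$. Interpolate, and let $T\to\infty$, $\eta\to0$, $\delta\to0$ in that order. ∎

Let $\ell=\ell_j[0,T)$. Ordering the times and using independent increments gives
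$$\Big|E\prod_{i=1}^k\hat\ell(\omega_i)\Big|\le\sum_{\varsigma\in\mathfrak S_k}\prod_{i=1}^kU_j(\omega_{\varsigma(i)}+\dots+\omega_{\varsigma(k)}).\tag{2.4}$$
If instead $\ell=\ell_j[0,\zeta)$, with $\zeta$ an independent exponential time of mean $T$, then (2.4) holds with $|\hat G_j|$ in place of $U_j$. (In discrete time, break ties by the index and use $|\hat G_j-1|\le|\hat G_j|$.)

The passage to partial sums in (2.4) preserves Haar measure. In particular, (2.4) with $k=2$, Hölder's inequality and dominated convergence show that the limit defining $L_n(0)$ in (c) exists. The same holds with exponential time horizons.

**Lemma 5.** *Let $q<\infty$, let $S\subset\{1,\dots,p\}$, and let $s_j\in[1,\infty)$ satisfy $\sum_j1/s_j=1$. Let $W$ be the convolution of the $P^j_{t_j}$, $j\in S$, and the $\ell_j[0,T)$, $j\notin S$. Then*
$$(E\|W\|_q^q)^{1/q}\le C\prod_{j\in S}m(t_j)^{1/(s_jq')}\prod_{j\notin S}T^{1/q}\|U_j\|_{s_j}^{1/q'}.$$

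*Proof.* In (c), mollify $W$ first and use Fatou's lemma at the end. For an integer $k\ge2$, $E\|W\|_k^k$ is the integral of $E\prod_i\hat W(\omega_i)$ over $\{\sum_i\omega_i=0\}$. The integrand factorizes over $j$, and we apply Hölder's inequality with exponents $s_j$.

A factor with $j\in S$ contributes at most $m(t_j)^{(k-1)/s_j}$. By (2.4), a factor with $j\notin S$ contributes at most $k!\,U_j(0)\|U_j\|_{s_j}^{k-1}$, and $U_j(0)\le2T$. Thus
$$E\|W\|_k^k\le C_kT^{p-|S|}\Big(\prod_{j\in S}m(t_j)^{1/s_j}\prod_{j\notin S}\|U_j\|_{s_j}\Big)^{k-1}.$$
This also holds for $k=1$. The left side is log-convex in $k$, so the bound extends to $k=q$. ∎

### Classical large deviation facts

The local limit theorem [16], applied at a time $t$ in the appropriate residue class with $a(t)\asymp1+|y|$, gives in (a) and (b)
$$\sup_{t\in\mathbb N}P(X_j(t)=y)\ge c(1+|y|)^{-C}.\tag{2.5}$$
In particular $X_j$ is irreducible.

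The next two facts hold for $(X,I)=(Y_j,I_j)$, and for $(X,I)=(X_j,J_j)$ in (a) and (b) [11, 12, 14]. Let $\mathcal L_t$ be the empirical measure of $X$ on $[0,t)$.

**(DV1)** For weakly open $O$, $\ \liminf_t t^{-1}\log P(\mathcal L_t\in O)\ge-\inf_OI$.

**(DV2)** For $V\in C_0^+$,
$$\Lambda(V):=\lim_{t\to\infty}\frac1t\log\sup_xE_xe^{\int_0^tV(X(s))ds}=\max\Big\{0,\ \sup_\mu\big(\langle V,\mu\rangle-I(\mu)\big)\Big\}.$$

The upper bound in (DV2) is the Donsker–Varadhan upper bound for Feller processes on a compact space, applied after adding an absorbing point at infinity. The lower bound follows from (DV1).

We also use Khas'minskii's lemma: if $V\ge0$ and $\sup_xE_x\int_0^tV\le1/2$, then $\sup_xE_xe^{\int_0^tV}\le2$.

## 3. Reduction to linear constraints

For bounded $V$ on $\mathbb G$, put
$$\Gamma_j(V)=\log\sup_xE_x\sup_{t\le n}\exp\int_0^tV(X_j(s))\,ds\ \ge0 .$$
Let $1<q<\infty$. We consider two regimes.

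* **(S)** The hypotheses of Theorem 1 hold, $u=\lambda n^pR^{-d/q'}$, and $A=\{\|L_n\|_q\ge u\}$.
* **(C)** The processes are as in Theorem 2, $n^{1/q}\ll b\le n$, $u=b^p$, and $A=\{u\le\|L_n\|_q\le2u\}$.

**Proposition 6.** *In either regime, suppose that $N:=-\log P(A)=O(b)$ along a sequence of $n$. Fix $\epsilon>0$. For large $n$ in that sequence, there are numbers $h_j\ge0$ and nonnegative measures $\nu_j=G_j*\sigma_j$, with $\sigma_j$ signed, such that*
$$|\sigma_j|\le Cb,\qquad|\nu_j|\le n,\qquad\sum_jh_j\le N,\qquad\|\nu_1*\cdots*\nu_p\|_q\ge(1-\epsilon)u,$$
*and, for all $V\in C_0^+(\mathbb G)$ and $c\ge0$,*
$$\langle V,\nu_j\rangle\le h_j+cn+\sqrt b\;\Gamma_j(V-c).\tag{3.1}$$

*Proof.* Take $\epsilon<1$. Constants may depend on $\epsilon$ and on the bound for $N/b$.

**Step 1: cutting the paths.** Let $Q=P(\cdot\mid A)$. Let $\mathcal F^j_t$ be the augmented $\sigma$-field generated by $X_1,\dots,X_{j-1}$ on $[0,n]$ and by $X_j$ on $[0,t]$. Let $Z_t^j=P(A\mid\mathcal F^j_t)/P(A)$, in its right-continuous version.

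Under $Q$, $Z^j$ is positive, $1/Z^j$ is a supermartingale, and $\log Z^j$ is a submartingale. We have $Z_0^1=1$, $Z_n^j=Z_0^{j+1}$, and $Z^p_n=e^N$ on $A$. So the nonnegative numbers $N_j=E_Q\log(Z_n^j/Z_0^j)$ sum to $N$.

We now omit $j$ where possible. Put $\tau_0=0$ and
$$\tau_{i+1}=n\wedge\inf\{t>\tau_i:\ t\ge\tau_i+\epsilon T\ \text{ or }\ |\log(Z_t/Z_{\tau_i})|\ge\epsilon\}.$$
Let $y_i=\log(Z_{\tau_{i+1}}/Z_{\tau_i})$. Since $E_Qe^{-y_i}\le1$, for every $M$ we have
$$E_Q\sum_{i<M}(y_i+e^{-y_i}-1)\le N .$$
Each summand is nonnegative, and is at least $\epsilon^2/3$ when $|y_i|\ge\epsilon$. On $\{\tau_M<n\}$, at least $M-b/\epsilon$ indices $i<M$ have $|y_i|\ge\epsilon$. We may therefore choose $M\le Cb$, a multiple of $K=\lfloor\sqrt b\rfloor$, such that
$$Q(\tau^j_M=n\text{ for all }j)\ge1-\epsilon/4.\tag{3.2}$$

**Step 2: compensators.** For every nonnegative progressive process $H$, $Q$-almost surely,
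$$E_Q\Big[\int_{\tau_i}^{\tau_{i+1}}H_t\,dt\,\Big|\,\mathcal F_{\tau_i}\Big]=E\Big[\int_{\tau_i}^{\tau_{i+1}}\frac{Z_t}{Z_{\tau_i}}H_t\,dt\,\Big|\,\mathcal F_{\tau_i}\Big].\tag{3.3}$$
This follows from Fubini's theorem, because $\{\tau_i\le t<\tau_{i+1}\}\in\mathcal F_t$. Only times $t<\tau_{i+1}$ occur, so a large jump of $Z$ at $\tau_{i+1}$ does no harm. Define
$$\xi^i=\int_{\tau_i}^{\tau_{i+1}}e^{-(t-\tau_i)/T}\frac{Z_{\tau_i}}{Z_t}\,\delta_{X(t)}\,dt,\qquad\pi^i=E_Q[\xi^i\mid\mathcal F_{\tau_i}].$$
The weight in $\xi^i$ lies in $[e^{-2\epsilon},e^\epsilon]$. By (3.3) and the strong Markov property under $P$,
$$\pi^i=G*\Big(\delta_{X(\tau_i)}-E\big[e^{-(\tau_{i+1}-\tau_i)/T}\delta_{X(\tau_{i+1})}\mid\mathcal F_{\tau_i}\big]\Big).\tag{3.4}$$
Set $\xi_j=\sum_{i<M}\xi_j^i$ and $\pi_j=\sum_{i<M}\pi_j^i$. Then $\pi_j$ is the convolution of $G_j$ with a signed measure of total variation at most $2M$.

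**Step 3: a martingale estimate.** Let $\tilde\ell_j$ be copies of $\ell_j[0,T)$, independent of each other and of everything else. Write $[\![F]\!]=(E_Q\|F\|_q^q)^{1/q}$.

Let $F\ge0$ be a random measure of bounded mass, determined by $\mathcal F_0^j$ and the $\tilde\ell_k$ with $k\neq j$. Put $B_F=[\![F*b^{1/q}\tilde\ell_j]\!]$. We claim that
$$[\![F*\pi_j]\!]\le C[\![F*bG_j]\!],\qquad[\![F*(\xi_j-\pi_j)]\!]\le C\Big(B_F+\sqrt{B_F[\![F*\pi_j]\!]}\Big).\tag{3.5}$$
The first bound follows from (3.4). For the second, in case (c) we may mollify $F$ and use Fatou's lemma afterwards. Fix $x$ and condition on the auxiliary copies. Put
$$a_i=F*\xi^i(x),\qquad S_s=\sum_iE_Q[a_i^s\mid\mathcal F_{\tau_i}].$$
If $q\le2$, Burkholder's inequality gives $E_Q|\sum a_i-S_1|^q\le CE_QS_q$. If $q>2$, the Burkholder–Rosenthal inequality [3] gives the same bound with the extra term $CE_QS_2^{q/2}$. In that case Hölder's inequality gives
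$$S_2\le S_1^{2-q'}S_q^{q'/q}\le S_1S_q^{1/q}+S_q^{2/q}.$$
So in both cases
$$E_Q\Big|\sum_i a_i-S_1\Big|^q\le C\big(E_QS_q+(E_QS_q)^{1/2}(E_QS_1^q)^{1/2}\big).$$

Next, $(F*\ell[\tau_i,t)(x))^q$ is the time integral over $[\tau_i,t)$ of a nonnegative adapted process. Apply (3.3), bound $Z_t/Z_{\tau_i}$ by $e^\epsilon$, and enlarge the interval to $[\tau_i,\tau_i+T)$. The strong Markov property and translation invariance then give $\int E_QS_q\,dx\le CB_F^q$. Integrating the previous display in $x$ proves (3.5).

**Step 4: replacing $\xi$ by $\pi$.** We have $\xi_1*\cdots*\xi_p-\pi_1*\cdots*\pi_p=\sum_jD_j$, where
$$D_j=\xi_1*\cdots*\xi_{j-1}*(\xi_j-\pi_j)*\pi_{j+1}*\cdots*\pi_p .$$
We show that $[\![D_j]\!]=o(u)$. The factors $\pi_k$ with $k>j$ depend on the whole path of $X_j$, but (3.4) removes them pathwise:
$$\|D_j\|_q\le C\|F*(\xi_j-\pi_j)\|_q,\qquad F=\xi_1*\cdots*\xi_{j-1}*bG_{j+1}*\cdots*bG_p .$$

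Consider the $2^p$ convolutions whose $k$th factor is either $bG_k$ or $b^{1/q}\tilde\ell_k$. Let $\mathsf A$ be the $[\![\cdot]\!]$ norm of the one containing no $\tilde\ell_k$, and let $\mathsf B$ be the sum of the norms of the others. By (3.5), every $F'$ admissible for the index $k$ satisfies
$$[\![F'*\xi_k]\!]\le C[\![F'*bG_k]\!]+C[\![F'*b^{1/q}\tilde\ell_k]\!].$$
Apply (3.5) for the index $j$, and then this inequality for $k=j-1,\dots,1$. The result is
$$[\![D_j]\!]\le C(\mathsf B+\sqrt{\mathsf A\mathsf B}).\tag{3.6}$$

*Regime (S).* Put $x=nR^{-d/r'}$ and $y=n^{1/q}g(n)^{1/r'}$. Then $x^p=u/\lambda$, and $y=o(x)$ by (1.1). Lemmas 4 and 5, with all $s_k=p$, give $\mathsf A\le Cx^p$ and $\mathsf B\le Cy(x+y)^{p-1}$. Hence $[\![D_j]\!]=o(u)$.

*Regime (C).* Here $\mathsf A$ can exceed $u$ by a logarithmic factor, so we refine (3.6). We have $m(t)\le C(1+t)^{-pq'}$. Hence $\|U_k\|_s\le\int_0^\infty m^{1/s}\le C$ for $s<pq'$.

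Fix $s\in(p,pq')$. In Lemma 5, if $S$ is nonempty and proper, take $s_k=s$ off $S$ and equal exponents on $S$. The latter are smaller than $p$. So each $k\in S$ contributes $C(1+t_k)^{-1-\eta}$ for some $\eta>0$, and each $k\notin S$ contributes $CT^{1/q}$. If $S$ is empty, take $s_k=p$. Since $(bT)^{1/q}=n^{1/q}=o(b)$, we get $\mathsf B=o(u)$.

Let $j<p$. Write $G_p$ in $F$ as an integral of the $P^p_t$, and use Minkowski's inequality before deriving (3.6). This gives
$$[\![D_j]\!]\le C\int_0^\infty\big(\mathsf B_t+\sqrt{\mathsf A_t\mathsf B_t}\big)dt,$$
where $\mathsf A_t$ and $\mathsf B_t$ are defined with the last factor fixed to be $bP_t^p$. The estimate just made gives $\mathsf B_t\le o(u)(1+t)^{-1-\eta}$, uniformly in $t$. Also
$$\|P^1_{t_1}*\cdots*P^p_{t_p}\|_q\le C(1+\max_kt_k)^{-p},$$
so $\mathsf A_t\le Cu(1+t)^{-1}$. Hence $[\![D_j]\!]=o(u)$.

For $j=p$, note that $\|\xi_1*\cdots*\xi_p\|_q\le Cu$ on $A$. Thus (3.5) gives
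$$[\![D_p]\!]\le C\Big(\mathsf B+\sqrt{\mathsf B(u+[\![D_p]\!])}\Big).$$
Since $[\![D_p]\!]$ is finite, it is $o(u)$.

**Step 5: grouping.** Put $\theta_k=\tau_{kM/K}$ and $E_k=E_Q[\cdot\mid\mathcal F_{\theta_k}]$. Define
$$\bar\pi_j=\sum_{k<K}E_k\sum_{kM/K\le i<(k+1)M/K}\pi^i,\qquad\nu_j^0=\sum_{k<K}E_k\,\ell[\theta_k,\theta_{k+1}),\qquad h_j^0=\sum_{k<K}E_k\log\frac{Z_{\theta_{k+1}}}{Z_{\theta_k}}.$$
Then $0\le\bar\pi_j\le e^\epsilon\nu_j^0$. Like $\pi_j$, the measure $\bar\pi_j$ is $G_j$ convolved with a signed measure of total variation at most $2M$. We record four facts.

(i) $\pi_j-\bar\pi_j$ is a sum of $K$ martingale differences, each of $L^r$ norm at most $4(M/K)\|G_j\|_r$. Burkholder's inequality, applied pointwise and integrated, gives
$$E_Q\|\pi_j-\bar\pi_j\|_r\le CK^{-c}\,b\|G_j\|_r,\qquad c=1-1/\min(r,2)>0 .$$
The product $\prod_jb\|G_j\|_r$ is $O(u)$ in (S). It is $O(u\log^pn)$ in (C), where $K\ge n^{1/(2q)}$. By (2.1) and Step 4,
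$$E_Q\|\xi_1*\cdots*\xi_p-\bar\pi_1*\cdots*\bar\pi_p\|_q=o(u).$$

(ii) $|\nu_j^0|-\tau_M$ is a sum of $K$ martingale differences bounded by $2MT/K\le Cn/K$. Hence $Q(|\nu_j^0|\le(1+\epsilon)n)\to1$.

(iii) We have $h_j^0\ge0$ and $E_Qh_j^0\le N_j$. By Markov's inequality, $Q(\sum_jh_j^0\le(1+\epsilon)N)\ge\epsilon/2$.

(iv) Let $W=\int_{\theta_k}^{\theta_{k+1}}(V-c)(X(t))\,dt$. By Jensen's inequality and the strong Markov property,
$$E_k\Big[W-\log\frac{Z_{\theta_{k+1}}}{Z_{\theta_k}}\Big]\le\log E[e^W\mid\mathcal F_{\theta_k}]\le\Gamma_j(V-c).$$
Hence $\langle V-c,\nu_j^0\rangle\le h_j^0+K\Gamma_j(V-c)$. By separability, this holds $Q$-almost surely for all $V$ and $c$ simultaneously.

On the event in (3.2), $\xi_1*\cdots*\xi_p\ge e^{-2p\epsilon}L_n$. For large $n$ we can choose an outcome in $A$ and in that event for which the norm in (i) is at most $\epsilon u$ and the inequalities in (ii)–(iv) hold. At that outcome set
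$$\nu_j=\frac{e^{-\epsilon}\bar\pi_j}{1+\epsilon},\qquad h_j=\frac{h_j^0}{1+\epsilon}.$$
All the assertions follow, with $1-(4p+1)\epsilon$ in place of $1-\epsilon$. ∎

The following last-exit bound will control $\Gamma_j$ in both regimes.

**Lemma 7.** *Let $\mathsf K$ be a nonnegative kernel and let $B_1,\dots,B_k$ be measurable sets. Suppose that $\mathsf K1\le\theta$ outside $\bigcup_lB_l$, and that*
$$\mathsf K^s(1_{B_l}\mathsf K1)\le D\theta^{s+1}\quad\text{on }B_l,\quad\text{for all }s\ge0\text{ and all }l.$$
*Then $\mathsf K^t1\le(1+Dt^2)^k\theta^t$.*

*Proof.* Scan a path $x_0,\dots,x_t$ from time $0$. At a time $i<t$ with $x_i\notin\bigcup B_l$, move to $i+1$. Otherwise take the least $l$ with $x_i\in B_l$, and the last $i'<t$ with $x_{i'}\in B_l$. Assign the interval $[i,i'+1]$ to $l$, and resume at $i'+1$.

Each $l$ receives at most one interval, and there are at most $t^2$ possible intervals. By the hypotheses, the paths giving a fixed assignment with $v$ intervals have total weight at most $D^v\theta^t$. Sum over the assignments. ∎

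## 4. Theorem 1: the constant, the lower bound, and finite $q$

By regular variation and continuity of the rates in $\lambda$, we may assume that $T$ is an integer. Let $X_j^T(s)=X_j(Ts)/R$, with integer parts in (a). By Skorokhod's invariance principle, $X_j^T\Rightarrow Y_j$ in the Skorokhod topology. In this section $\Lambda_j$ refers to $Y_j$.

### 4.1 The constant

The functional $I_j$ is convex and translation invariant. Dilating the measures by a factor $s$ multiplies $I_j$ by $s^{-\alpha}$, and multiplies $\|\mu_1*\cdots*\mu_p\|_q$ by $s^{-d/q'}$. Hence
$$\inf\Big\{\sum_jI_j(\mu_j):\|\mu_1*\cdots*\mu_p\|_q\ge\lambda\Big\}=\kappa_q\lambda^{\alpha q'/d},\tag{4.1}$$
and the same holds with a strict inequality in the constraint.

Start $Y_j$ anywhere in the unit ball. With probability bounded below, it stays in a fixed large ball up to time $1$ and ends in the unit ball. So $\Lambda_j(V)>0$ if $V$ is large enough on the large ball. By (DV2), $I_j\not\equiv\infty$. Dilation now gives $\inf I_j=0$ and $\kappa_q<\infty$.

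The density of $Y_j(t)$ has $L^r$ norm $Ct^{-d/(\alpha r')}$, which is integrable at $0$. By Khas'minskii's lemma, $\Lambda_j(V)\le\log2$ whenever $\|V\|_{r'}$ is small enough. By (DV2) and duality, $\|\mu\|_r\le C(1+I_j(\mu))$. Dilation improves this to
$$\|\mu\|_r\le CI_j(\mu)^{d/(\alpha r')}.$$
Thus $I_j>0$ everywhere, and $\kappa_q>0$ by (2.1).

### 4.2 The lower bound

**Lemma 8.** *If $F\in C_c^+(\mathbb R^d)$ and $\langle F,\mu_1*\cdots*\mu_p\rangle>\lambda$, then*
$$\liminf\frac1b\log P\big(\langle F(\cdot/R),L_n\rangle>\lambda n^p\big)\ge-\sum_jI_j(\mu_j).$$

*Proof.* The processes are independent and convolution is weakly continuous. So it suffices to prove the lower bound $-I(\mu)$ for the event that the empirical measure of one $X^T$ on $[0,b)$ lies in a given neighbourhood of $\mu$. Let $\|\cdot\|$ be the dual bounded-Lipschitz norm.

Fix a small $\eta>0$ and an open ball $B$ with $\mu(B)>1-\eta$. By (DV1) for $Y$, for large $t$ the event
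$$\{\|\mathcal L_t-\mu\|<\eta,\ \mathcal L_t(B)>1-\eta\}$$
has probability at least $e^{-t(I(\mu)+\eta)}$. On it, $Y(s)\in B$ for at least half of the times $s\in[(1-2\eta)t,t]$. So some deterministic $s$ in this interval satisfies
$$P(\|\mathcal L_s-\mu\|<5\eta,\ Y(s)\in B)\ge\tfrac12e^{-t(I(\mu)+\eta)}.$$
Put $t_1=\lceil s\rceil+1$. Positivity of the density gives $c>0$, independent of $t$, such that
$$\inf_{|x|\le\eta}P_x(\|\mathcal L_{t_1}-\mu\|<7\eta,\ |Y(t_1)|<\eta)\ge ce^{-t(I(\mu)+\eta)}.$$
By the invariance principle and compactness in $x$, the same holds for $X^T$ with $c/2$ in place of $c$, once $T$ is large.

Concatenate $\lceil b/t_1\rceil$ such blocks. For large $b$, the empirical measure on $[0,b)$ is then within $8\eta$ of $\mu$. Let $n\to\infty$, then $t\to\infty$, then $\eta\to0$. ∎

If $\|\mu_1*\cdots*\mu_p\|_q>\lambda$, we can choose $F$ in Lemma 8 with $\|F\|_{q'}<1$. For large $n$, $\|F(\cdot/R)\|_{L^{q'}(\mathbb G)}\le R^{d/q'}$. Hölder's inequality and (4.1) give the lower bound in (1.2) for all $1<q\le\infty$.

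### 4.3 The upper bound for $q<\infty$

Let $\mathcal V(v)$ be the set of $V\ge0$ on $\mathbb R^d$ whose supremum, $L^{q'}$ norm and $(1/q)$-Hölder seminorm are all at most $v$. It is contained in $C_0^+$. It is preserved by convolution with subprobability measures.

**Lemma 9.** *Given $v,\delta>0$, there is $C$ such that, for large $T$ and all $V\in\mathcal V(v)$,*
$$\Gamma_j\big(T^{-1}[V(\cdot/R)-\Lambda_j(V)-5\delta]\big)\le C .$$

*Proof.* Let $\mathsf Kf(x)=E_x[e^{\int_0^1V(Y)}f(Y(1))]$. Each point of $\{V>\delta\}$ is the centre of a ball of fixed radius on which $V>\delta/2$. The $L^{q'}$ bound therefore shows that $\{V>\delta\}$ is covered by $k=k(v,\delta)$ unit balls. Enlarge them to balls $B_l$ of radius $\rho+1$, where $\rho=\rho(v,\delta)$ is so large that $\mathsf K1\le e^{2\delta}$ outside their union.

Fix $x\in B_l$ and put $W=\mathsf K^s1_{B_l}(x)$. Choose $\eta\le1$ with $v\eta^{1/q}\le\delta$. Translate the paths to start at $x'\in B(x,\eta)$, and use one more unit of time to return to $B(x,\eta)$. This gives
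$$\mathsf K^{s+1}1_{B(x,\eta)}(x')\ge ce^{-\delta s}W,\qquad c=c(v,\delta)>0 .$$
Iterating, $ce^{-\delta s}W\le e^{(s+1)\Lambda(V)}$. So Lemma 7 applies with $\theta=e^{\Lambda(V)+2\delta}$ and $D=e^v/c$. Hence, for some integer $t=t(v,\delta)$,
$$\sup_xE_xe^{\int_0^tV(Y)}\le e^{t(\Lambda(V)+3\delta)}.$$

In a Skorokhod coupling, $X^T(s)\to Y(s)$ for almost every $s$. The translates of the functions in $\mathcal V(v)$ are uniformly bounded and equicontinuous. So for large $T$ the last bound holds for $X^T$, with $4\delta$ in place of $3\delta$, uniformly in $V$. By the Markov property, the exponential of the quantity in the lemma is at most $e^{tv}\sum_{i\ge0}e^{-it\delta}$. ∎

We must show that $\liminf N/b\ge\kappa_q\lambda^{\alpha q'/d}$ in regime (S). We may restrict to a sequence along which $N=O(b)$. Take $\nu_j$ and $h_j$ from Proposition 6. Let $\bar\nu_j$ be the image of $\nu_j/n$ under $x\mapsto x/R$. By (3.1) and Lemma 9, for fixed $v,\delta>0$ and large $n$,
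$$\langle V,\bar\nu_j\rangle\le h_j/b+\delta+\Lambda_j(V)\qquad\text{for all }V\in\mathcal V(v).\tag{4.2}$$

*Smoothing.* Let $\phi_k$ be the uniform probability measure on $\mathbb G\cap[0,k)^d$, and take $k=\lceil\eta R\rceil$. Since $\nu_j=G_j*\sigma_j$ with $|\sigma_j|\le Cb$, Lemma 4(3) and (2.1) give, for small fixed $\eta$ and large $n$,
$$\|\phi_k*\nu_1*\cdots*\nu_p\|_q\ge(1-2\epsilon)u .$$
Let $f\ge0$, with $\|f\|_{q'}=1$, attain this norm by duality. In the lattice case extend $f$ to be constant on the cubes $x+[0,1)^d$. Put
$$F(x)=R^{d/q'}k^{-d}\int_{[0,k)^d}f(Rx+y)\,dy .$$
By Hölder's inequality, $F\in\mathcal V(v)$ for some $v=v(\eta)$. Moreover
$$\langle F,\bar\nu_1*\cdots*\bar\nu_p\rangle\ge(1-2\epsilon)\lambda.\tag{4.3}$$

*Replacing $\bar\nu_j$.* Let $V\in\mathcal V(v)$ and $s=h_j/b+\delta$. The function
$$\Phi(t)=\sup\{\langle V,\mu\rangle:I_j(\mu)\le t\}$$
is finite, nonnegative, nondecreasing and concave on $(0,\infty)$. Let $c\ge0$ be a supergradient at $s$. Then $\Phi(s)-cs\ge0$, and
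$$\langle V,\mu\rangle\le\Phi(s)-cs+cI_j(\mu)\qquad\text{whenever }I_j(\mu)<\infty.$$
By (DV2), $\Lambda_j(V/(c+\delta))\le(\Phi(s)-cs)/(c+\delta)$. Apply (4.2), for the class $\mathcal V(v/\delta)$, to $V/(c+\delta)$. This gives $\langle V,\bar\nu_j\rangle\le\Phi(s)+\delta s$. So there is $\mu_j$ with
$$I_j(\mu_j)\le h_j/b+\delta,\qquad\langle V,\mu_j\rangle\ge\langle V,\bar\nu_j\rangle-C\delta,$$
where $C$ depends only on the bound for $N/b$.

As a function of any one of its factors, the left side of (4.3) is integration against a member of $\mathcal V(v)$. We can therefore replace the $\bar\nu_j$ one at a time. We obtain
$$\|\mu_1*\cdots*\mu_p\|_q\ge(1-2\epsilon)\lambda-Cp\delta,\qquad\sum_jI_j(\mu_j)\le N/b+p\delta ,$$
where we used $\|F\|_{q'}\le1$. Apply (4.1), and let $n\to\infty$, $\delta\to0$, $\epsilon\to0$. This proves (1.2) for $q<\infty$.

## 5. Theorem 1: the supremum and the fixed site

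Let $d<\alpha p$ and $H=n^pR^{-d}$. Let $L_\zeta$ be the convolution of the $\ell_j[0,\zeta_j)$, where the $\zeta_j$ are independent exponential times of mean $T$. Let $s$ be the even integer in $[b,b+2)$.

Fix $\beta\in(0,1)$ with $d+2\beta<\alpha p$. Call the setting *regular* if $\int|\omega|^{2\beta}(1+\Re\psi_j)^{-p}d\omega<\infty$ for all $j$. This is automatic on the lattice. In (c) it holds for small $\beta$ under the extra hypothesis of Theorem 1.

**Moment bounds.** Let $0<\eta\le1$. Let $\chi$ be a difference of two probability measures supported in $[-2\eta R,2\eta R]^d$, each of which is $\delta_0$ or has a bounded density. We claim that for large $n$,
$$\big(E|\chi*L_\zeta(0)|^s\big)^{1/s}\le C\eta^\beta H,\qquad\big(E\|\chi*L_\zeta\|_s^s\big)^{1/s}\le C\eta^\beta R^{d/s}H.\tag{5.1}$$
Here $C$ does not depend on $\eta$. In the regular setting, neither does the threshold for $n$.

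To prove this, put $w(\omega)=(1+\min(R|\omega|,1/\eta))^\beta$. Then $|\hat\chi|\le C\eta^\beta w$ and $w(\omega-\omega')\le w(\omega)w(\omega')$. By (2.2) and (2.3),
$$\int w^2|\hat G_j|^p\le CT^pR^{-d}+C\int w^2(1+\Re\psi_j)^{-p}.$$
The last term is $O(\eta^{-2\beta})$ in general, and $O(R^{2\beta})$ in the regular setting. Since $T^pR^{-d-2\beta}\to\infty$, the right side is at most $\Theta=CT^pR^{-d}$ for large $n$.

Expand the two moments in Fourier variables, mollifying in (c) as in Lemma 5. Attach the weight $\prod_iw(\omega_i)^{1/p}$ to each of the $p$ factors, and apply Hölder's inequality with all exponents equal to $p$. In each term of (2.4), $\prod_iw(\omega_i)$ is at most the product of $w^2$ over the partial sums. The two moments are therefore at most
$$(C\eta^\beta)^s(s!)^p\Theta^s\qquad\text{and}\qquad(C\eta^\beta)^s(s!)^p(2T)^p\Theta^{s-1}.$$
This gives (5.1).

**Approximation.** Let $k$ be a power of $2$ in $(\eta R/2,\eta R]$, and put $\Phi_k=\phi_k*\phi_k$. For dyadic $l\le k$ (with $l\ge2$ on the lattice),
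$$\|(\Phi_{l/2}-\Phi_l)*L_\zeta\|_\infty\le2(l/2)^{-d/s}\|(\phi_{l/2}-\phi_l)*L_\zeta\|_s,$$
because $\Phi_{l/2}-\Phi_l=(\phi_{l/2}+\phi_l)*(\phi_{l/2}-\phi_l)$. In the regular setting we can apply (5.1) for every $l$ and sum. Once $d/s\le\beta/2$, this gives
$$\big(E\|L_\zeta-\Phi_k*L_\zeta\|_\infty^s\big)^{1/s}\le C\eta^{\beta/2}H.$$
By Markov's inequality, for fixed $\delta>0$, small $\eta$ and large $n$,
$$P\big(|L_\zeta(0)-\chi_0*L_\zeta(0)|\ge\delta H\big)\le(C\eta^{\beta/2}/\delta)^b\tag{5.2}$$
for every bounded probability density $\chi_0$ supported in $[-2\eta R,2\eta R]^d$. In the regular setting the same bound holds for $\|L_\zeta-\Phi_k*L_\zeta\|_\infty$.

**Removing the exponential times.** Let $n_\pm=\lfloor(1\pm\delta)n\rfloor$. The events $\{\zeta_j\in[n,n_+]\ \forall j\}$ and $\{\zeta_j\in[n_-,n]\ \forall j\}$ are independent of the paths. Each has probability at least $e^{-2pb}$ for large $n$. Local times increase with each time horizon. Hence, with $\mathcal E=(Ce^{2p}\eta^{\beta/2}/\delta)^b$,
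$$P(L_n(0)\ge\lambda H)\le P\big(\|\Phi_k*L_{n_+}\|_\infty\ge(\lambda-\delta)H\big)+\mathcal E,\tag{5.3}$$
$$P(L_n(0)\ge\lambda H)\ge P\big(\chi_0*L_{n_-}(0)\ge(\lambda+\delta)H\big)-\mathcal E.\tag{5.4}$$
In the regular setting, (5.3) also holds with $\|L_n\|_\infty$ on the left.

**Upper bounds.** For finite $q$ we have $\|\Phi_k*L_{n_+}\|_\infty\le k^{-d/q}\|L_{n_+}\|_q$. Also $\kappa_q\ge\kappa_\infty$, since $\|f\|_q\le\|f\|_\infty^{1/q'}$ for probability densities $f$. Apply Section 4 at time $n_+$, with the same $T$. The upper limit of $b^{-1}\log$ of the probability on the right of (5.3) is then at most
$$-\kappa_\infty\big[(\lambda-\delta)(1+\delta)^{-p}(\eta/2)^{d/q}\big]^{\alpha q'/d}.$$
Let $q\to\infty$, then $\eta\to0$, then $\delta\to0$. This proves the upper bound in (1.3), and in (1.2) for $q=\infty$.

**Lower bound in (1.3).** Take $\mu_j$ with
$$\|\mu_1*\cdots*\mu_p\|_\infty>\lambda_1:=(\lambda+2\delta)(1-\delta)^{-p}.$$
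For each $\eta$, after translating $\mu_1$, there is $F\in C_c^+$ supported in $[-\eta,\eta]^d$ with $\int F=1$ and $\langle F,\mu_1*\cdots*\mu_p\rangle>\lambda_1$. Let $\chi_0$ be proportional to $F(-\cdot/R)$.

By Lemma 8 at time $n_-$, the probability on the right of (5.4) is at least $\exp(-b\sum_jI_j(\mu_j)-o(b))$. This dominates $\mathcal E$ when $\eta$ is small. Use (4.1) and let $\delta\to0$. Theorem 1 is proved. ∎

**Proof of Corollary 3.** Apply (1.2) with $b=\log\log n$ along $n_i=\lfloor\theta^i\rfloor$. The probabilities are summable if $\kappa_q\lambda^{\alpha q'/d}>1$. Monotonicity in $n$ and regular variation give the upper bound on letting $\theta\downarrow1$.

For the lower bound, consider the norms
$$\|\ell_1[n_i,n_{i+1})*\cdots*\ell_p[n_i,n_{i+1})\|_q\le\|L_{n_{i+1}}\|_q .$$
By translation invariance they are independent, and are distributed as $\|L_{n_{i+1}-n_i}\|_q$. The second Borel–Cantelli lemma applies if $\kappa_q\lambda^{\alpha q'/d}<1$. Let $\theta\to\infty$. ∎

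## 6. Proof of Theorem 2

Here $m(t)\le C(1+t)^{-r'}$, and hence $\|G_j\|_r\le C\log n$.

**The constant.** Use the test function $\sqrt\mu+\delta$ in the definition of $J_j$ and let $\delta\to0$. In discrete time use also $-\log x\ge1-x$. This gives
$$J_j(\mu)\ge\int\Re\psi_j\,\big|\widehat{\sqrt\mu}\big|^2d\omega .$$
The right side is the Dirichlet form, evaluated at $\sqrt\mu$, of the symmetric Markov semigroup with multiplier $e^{-t\Re\psi_j}$. That semigroup has $\ell^1\to\ell^\infty$ norm at most $Ct^{-r'}$.

Varopoulos's theorem [18] says that such a bound, with $r'>1$, implies that $\|f\|_{2r}^2$ is at most a constant times the Dirichlet form of $f$. Thus
$$\|\mu\|_r\le CJ_j(\mu),\tag{6.1}$$
and $\gamma<\infty$ by (2.1). The functional $J_j$ is finite at $\delta_0$ in (b), and at the uniform measure on a cycle of the walk in (a). So $\gamma>0$.

**Lower bound.** Choose $\mu_j$ and $c$ with $c^p\|\mu_1*\cdots*\mu_p\|_q>\prod_jJ_j(\mu_j)$. Put $t_j=\lceil cb/J_j(\mu_j)\rceil$, which is at most $n$ for large $n$. If each $\ell_j[0,t_j)/t_j$ is close enough to $\mu_j$, then $\|L_n\|_q\ge b^p$. By (DV1) this has probability at least $e^{-pcb-o(b)}$. We may take $c$ arbitrarily close to $\gamma^{-1/p}$.

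For the upper bound we need the analogue of Lemma 9.

**Lemma 10.** *Fix $\delta\in(0,1)$. For large $n$ the following holds. If $V\ge0$, $\|V\|_{r'}\le(\log n)^p$, and $\langle V,\mu\rangle\le J_j(\mu)$ for all $\mu$, then*
$$\Gamma_j((1-\delta)V)\le(\log n)^C.$$

*Proof.* By (DV2) for $X_j$, we have $\Lambda(V)=0$. Testing against the translates of one measure with finite $J_j$ gives $\|V\|_\infty\le C$.

Since $E\sup_{t\le1}|X_j(t)|^{\alpha/2}<\infty$, there is an integer $\rho\le n^C$ with $P(\sup_{t\le n}|X_j(t)|\ge\rho)\le n^{-2}$. Partition $\mathbb Z^d$ into cubes of side $\rho$. Call a cube *heavy* if the $\ell^{r'}$ norm of $V$ on it exceeds $(\log n)^{-2}$. There are at most $(\log n)^C$ heavy cubes. Write $V=V_1+V_0$, where $V_1$ is the restriction of $V$ to the heavy cubes.

Outside an event of probability $n^{-2}$, the walk stays up to time $n$ in the $3^d$ cubes around its starting point. Therefore
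$$\sup_xE_x\int_0^nV_0\le3^d(\log n)^{-2}\int_0^nm(t)^{1/r'}dt+\frac Cn\le\frac{C}{\log n}.$$
By Khas'minskii's lemma, $E_xe^{\delta^{-1}\int_0^nV_0}\le2$ for large $n$.

Let $\mathsf Kf(x)=E_x[e^{\int_0^1V_1}f(X_j(1))]$, and let $B_l$ be the $\rho$-neighbourhoods of the heavy cubes. Outside them, $\mathsf K1\le\theta:=1+Cn^{-2}$. Supermultiplicativity and $\Lambda(V)=0$ give $\mathsf K^t(x,x)\le1$ for all $t$. Hence
$$\mathsf K^s(x,y)\,P_y(X_j(t)=x)\le\mathsf K^{s+t}(x,x)\le1 .$$
By (2.5), $\mathsf K^s(x,y)\le n^C$ for $x,y\in B_l$. So Lemma 7 applies with $D=n^C$, and gives $E_xe^{\int_0^nV_1}\le\exp((\log n)^C)$.

Finally, Hölder's inequality gives
$$E_xe^{(1-\delta)\int_0^nV}\le\big(E_xe^{\int_0^nV_1}\big)^{1-\delta}\big(E_xe^{\delta^{-1}\int_0^nV_0}\big)^{\delta},$$
which proves the lemma. ∎

**Upper bound.** Since $\|L_n\|_q\le n^p$, the event in Theorem 2 is covered by $O(\log n)$ events of the type in regime (C), each with a value of $b$ at least the original one. As $\log\log n=o(b)$, it suffices to prove that $\liminf N/b\ge p\gamma^{-1/p}$ in regime (C). We may assume $N=O(b)$.

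Take $\nu_j$ and $h_j$ from Proposition 6, and put $\bar h_j=(h_j+\delta b)/(1-\delta)$. We prove by induction on $j$ that, for large $n$ and all $\mu_i$ with $J_i(\mu_i)<\infty$,
$$\|\nu_1*\cdots*\nu_j*\mu_{j+1}*\cdots*\mu_p\|_q\le\gamma\prod_{i\le j}\bar h_i\prod_{i>j}J_i(\mu_i).\tag{6.2}$$
For $j=0$ this is the definition of $\gamma$. For the inductive step, take $f\ge0$ with $\|f\|_{q'}=1$, and put
$$V(x)=\frac{\langle f,\ \nu_1*\cdots*\nu_{j-1}*\delta_x*\mu_{j+1}*\cdots*\mu_p\rangle}{\gamma\prod_{i<j}\bar h_i\prod_{i>j}J_i(\mu_i)}.$$
The induction hypothesis gives $\langle V,\mu\rangle\le J_j(\mu)$ for all $\mu$. We have $\|\nu_i\|_r\le Cb\log n$ and $\bar h_i\ge\delta b$. With (2.1) and (6.1), this gives $\|V\|_{r'}\le C(\log n)^{p-1}$. So Lemma 10 applies, and (3.1) gives
$$(1-\delta)\langle V,\nu_j\rangle\le h_j+\sqrt b\,(\log n)^C\le h_j+\delta b .$$
Taking the supremum over $f$ proves (6.2).

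For $j=p$, the arithmetic–geometric mean inequality yields
$$(1-\epsilon)b^p\le\gamma\prod_j\bar h_j\le\gamma\Big(\frac{N+p\delta b}{p(1-\delta)}\Big)^p .$$
Let $n\to\infty$, and then $\delta,\epsilon\to0$. ∎
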